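\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\sw{\mathrm{SW}}
\def\DD{\Delta}
\def\La{\Lambda}
\def\lam{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ka{\kappa}
\def\bd{\partial}
\def\x{\times}
\def\cY{\mathcal{Y}}
\def\cU{\mathcal{U}}
\def\cS{\mathcal{S}}

\begin{document}

\title{Knots, Linking Forms, and Families of 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper asks how much of a knot $K$ is visible to gauge theory on the 4-manifold $X_K$ which Fintushel and Stern \cite{FS} built from it. They proved that the Seiberg-Witten invariant of $X_K$ records exactly the Alexander polynomial $\DD_K$. They conjectured that $X_K$ remembers the knot, and they hoped for a gauge theory which would detect finer knot invariants. We show that the Seiberg-Witten equations on $X_K$, when counted in families, compute the Blanchfield pairing and all the elementary ideals of $K$. The formula of \cite{FS} becomes the case of an empty matrix in a determinant formula.

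We first write the invariant of a family as a Laurent series. Let $Y$ be a closed, simply connected, oriented smooth 4-manifold with an orientation of $H^2_+(Y;\R)$, and let $T\in H_2(Y)=H^2(Y)$ be a nonzero class of square $0$. For a characteristic class $c$, put $d(c)=\frac14(c^2-(2\mathrm{e}+3\,\mathrm{sign})(Y))$. Let $\cY\to B$ be a smooth bundle with fiber $Y$ over a closed oriented manifold of dimension $-d(c)$, whose monodromy preserves $c$, $T$ and both orientations. Counting solutions on all the fibers gives an integer $\sw_{\cY}(c)$ \cite{R,LL}. (For small $b^+$ one needs a chamber, and $T$ supplies one; see \S\ref{backgd}.)

Fix a characteristic class $\ka$ with $d(\ka)=0$ and $\ka\cdot T=0$. Suppose that $\dim B=2k$, and that the monodromy preserves $\ka$ and a class $S$ with $S^2=-2k$ and $S\cdot T=S\cdot\ka=0$. We set
\[ \sw_{\cY}=\sum_{j\in\Z}\sw_{\cY}(\ka+2S+2jT)\,t^j. \]
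When $B$ is a point and $S=0$ we get $\sw_Y$, the part of the usual Seiberg-Witten polynomial which lies on the line $\ka+2\Z T$.

Now let $X$ be simply connected with $b^+>1$. As in \cite{FS}, let $T\subset X$ be a homologically nontrivial torus which is a fiber of a cusp neighborhood and has $\pi_1(X\setminus T)=1$. We say that $T$ has {\it $m$ parallel vanishing cycles} if $X$ contains a compact 4-manifold $N$ with a circle action such that:
\begin{enumerate}
\item the action is free except for $m$ interior fixed points, each with the oriented local model $(z,w)\mapsto(\zeta z,\zeta^{-1}w)$ on $\C^2$;
\item the orbit space is a solid torus, and $T$ is the preimage of a core circle which misses the fixed points.
\end{enumerate}
The preimage of a disk in an elliptic fibration is of this kind if it contains just $m$ nodal fibers, all with the same vanishing cycle. We always take for $\ka$ a class represented in $X\setminus N$. The main example is the elliptic surface $E(n)$. Its monodromy word is $(ab)^{6n}$, so any $m\le 6n$ is allowed, and with $\ka=(2-n)T$ we have $\sw_{E(n)}=(t-1)^{n-2}$. In particular $\sw_{K3}=1$.

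Let $E$ be the exterior of $K$ and $\mu$ a meridian. To form $X_K$, replace a tube around the core of the orbit space by $E$, and its preimage by $S^1\x E$, matching the longitude of $K$ with the meridian of the tube. This turns $N$ into a circle manifold $N_K$ whose orbit space $M$ is $E$ together with a collar. By \cite{FS}, $X_K$ is homeomorphic to $X$ and
\begin{equation}\label{FSformula} \sw_{X_K}=\sw_X\cdot\DD_K(t), \end{equation}
where $\DD_K$ is symmetrized. The fixed points lie over the collar. Our starting point is that {\it they can be moved into the knot exterior and carried around loops there}.

Let $\tilde E$ be the infinite cyclic cover of $E$, let $\tau$ be the deck transformation given by $\mu$, and put $\La=\Z[t,t^{-1}]$. A {\it lifted loop} is an oriented nullhomologous simple closed curve $\al$ in the interior of $E$, together with a lift $\tilde\al$ to $\tilde E$. Disjoint lifted loops have an equivariant linking number $\lam(\al,\be)\in\Q(t)$. Modulo $\La$ this is the Blanchfield pairing of their classes in the Alexander module $H_1(\tilde E)$. Let one fixed point $p$ run along $\al$ and another, $q$, along $\be$, while the rest stay in the collar. This gives a bundle
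\[ X_K(\al,\be)\longrightarrow \al\x\be=T^2 \]
with fiber $X_K$ (Lemma~\ref{move}). A path in $\tilde E$ from $\tilde p$ to $\tilde q$ projects to a path whose preimage in the fiber is a 2-cycle. We take its class, which has square $-2$, for $S$. Here is our first theorem.

\begin{thm}\label{linkingthm} If $T$ has $m\ge3$ parallel vanishing cycles, then
\[ \sw_{X_K(\al,\be)}=\pm\,\sw_X\cdot\DD_K(t)\cdot\lam(\al,\be), \]
with a sign which does not depend on $\al$ and $\be$.
\end{thm}

\begin{cor}\label{blcor} If $\sw_X\ne0$, then up to one overall sign
\[ (\al,\be)\longmapsto \sw_{X_K(\al,\be)}/\sw_{X_K}\in\Q(t)/\La \]
is the Blanchfield pairing of $K$. This function determines the Alexander module, and it determines the $S$-equivalence class of $K$ up to mirror image.
\end{cor}
\begin{proof} Lifted loops represent all of $H_1(\tilde E)$, and the pairing is nonsingular \cite{Bl}. Hence the relations among loops are exactly the combinations which pair trivially with every loop. The Blanchfield pairing determines the $S$-equivalence class by \cite{T}.
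\end{proof}

The invariant of a bundle over the torus is thus not constrained by that of its fiber:

\begin{cor}\label{realcor} Let $P\in\La$ be symmetric with $P(1)=1$, and let $Q\in\La$ be arbitrary. There is a bundle over $T^2$ with invariant $Q$ whose fiber is a homotopy K3 surface with invariant $P$.
\end{cor}
\begin{proof} By \cite{Ko}, $P=\DD_K$ for a knot of unknotting number one. Its Alexander module is $\La/(P)$, so by nonsingularity $P\cdot\lam(\al,\be)$ takes every value modulo $P$. We can also change $\lam(\al,\be)$ by any element of $\La$ (see \S\ref{backgd}).
\end{proof}

More fixed points give more information. Let $\al=(\al_1,\dots,\al_k)$ and $\be=(\be_1,\dots,\be_k)$ consist of $2k$ disjoint lifted loops. Moving one fixed point along each gives a bundle $X_K(\al,\be)$ over $T^{2k}$. We take for $S$ the sum of the $k$ classes belonging to the pairs $(\al_i,\be_i)$. Our main theorem is:

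\begin{thm}\label{detthm} If $T$ has $m\ge2k+1$ parallel vanishing cycles, then
\[ \sw_{X_K(\al,\be)}=\pm\,\sw_X\cdot\DD_K(t)\cdot\det\bigl(\lam(\al_i,\be_j)\bigr), \]
with a sign which does not depend on the loops.
\end{thm}

Write $I_k(K)\subset\La$ for the ideal generated by the minors of size $n-k$ of an $n\x n$ presentation matrix of the Alexander module. Thus $I_0(K)=(\DD_K)$.

\begin{cor}\label{idealcor} The invariants of the bundles $X_K(\al,\be)\to T^{2k}$ generate the ideal $\sw_X\cdot I_k(K)$.
\end{cor}

For the K3 surface this gives $I_k(K)$ itself for $k\le5$, and every $k$ is reached by some $E(n)$.

The proofs use no skein relation and no gluing along a 3-torus. We construct a bundle with fiber $X_K$ over a space of configurations of points in $E$, and observe that the Seiberg-Witten count is a $\La$-linear function on the bordism of an infinite cyclic cover of that space. Modulo $\La$-torsion, each of our tori is a multiple of a single local family, in which pairs of fixed points revolve about one another. Section~\ref{backgd} constructs the bundles and evaluates the local family. Sections~\ref{proof1} and \ref{proof2} prove the theorems, and Section~\ref{examples} gives examples.

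The connection between monopoles and the Alexander polynomial goes back to Meng and Taubes \cite{MT}. The local family is the Eguchi-Hanson family of a $(-2)$-sphere. Its invariant was studied by Kronheimer \cite{Kr} and Smirnov \cite{Sm}, and computed by a general gluing formula by Lin \cite{Li}. For the standard K3 surface, Baraglia \cite{B} used such invariants to detect a subgroup of infinite rank in $\pi_1(\mathrm{Diff})$. Our description of circle manifolds by their orbit spaces is a parametrized form of that in \cite{F}. The interpretation of $\lam$ through the homology of a two-point configuration space is due to Lescop \cite{Le}. As far as we know, the bundles obtained by moving fixed points through a knot exterior, and the computation of their invariants, are new.

We close with a statement of what is not proved. We have not settled the conjecture of \cite{FS}. Mirror images give the same manifold \cite{A}, and different Alexander polynomials give different ones \cite{Su}. We know of no two knots with the same Alexander polynomial whose manifolds $K3_K$ have been distinguished. (The examples of \cite{FS2} are not simply connected, and the recently announced exotic 4-spheres described in \cite{AP} use nullhomologous tori.) Our theorems distinguish the families belonging to such knots, but not their fibers. The missing step is described in \S\ref{examples}.

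\section{Background for the proofs of Theorems \ref{linkingthm} and \ref{detthm}}\label{backgd}

We begin with the choice of chamber. Since $T\ne0$ and $T^2=0$, the self-dual harmonic part $T^+$ is nonzero for every metric. Call a metric and perturbation $(g,\eta)$ {\it positive} for $c$ if the self-dual harmonic part of $2\pi c+\eta$ has positive product with $T$. Positive pairs form a contractible space and admit no reducible solutions. We define $\sw_{\cY}(c)$ by using a generic family of positive pairs. Only a fiberwise $\mathrm{spin}^c$ structure is needed for this. By the usual cobordism argument \cite{R,LL}, the count is independent of choices, and it vanishes if the bundle bounds together with $c$, $T$ and the orientations. For a single manifold with $b^+>1$ it is the usual invariant.

\begin{lem}\label{finite} The series $\sw_{\cY}$ lies in the integral domain $R=\Z((t^{-1}))$.
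\end{lem}
\begin{proof} Fix metrics on the fibers and take $\eta=0$. The self-dual part of $c_j=\ka+2S+2jT$ is $c_0^++2jT^+$. The base is compact, so for large $j$ all these pairs are positive for $c_j$. The Weitzenb\"ock formula bounds $\|F_A^+\|$ for a solution independently of $j$, so for large $j$ there are no solutions.
\end{proof}

Next we construct the bundles. Let $B$ be a connected manifold, not necessarily compact. A smooth family of $m$-point subsets $P_b\subset\mathrm{int}\,M$, $b\in B$, is {\it balanced} if along each loop in $B$ the points together sweep out a nullhomologous 1-cycle in $M$. Choose $b_0\in B$. After composing the orbit map of $N_K$ with a diffeomorphism of $M$ which is isotopic to the identity rel boundary, we may assume that its fixed points lie over $P_{b_0}$. Our results hold for any such choice.

\begin{lem}\label{move} For a balanced family there is a smooth bundle $\mathcal N\to B$ of circle manifolds with orbit space $B\x M$, with boundary $B\x\bd N$, with fixed points over the sets $P_b$, and with fiber $N_K$ over $b_0$. It is unique up to isomorphism rel boundary.
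\end{lem}
\begin{proof} Put $Z=B\x M$, $Z_0=B\x\bd M$, $\Gamma=\{(b,x)\mid x\in P_b\}$ and $W=Z\setminus\Gamma$. The group $H^i(M,\bd M)$ is $\Z$ for $i=2,3$ and is zero otherwise. Therefore
\[ H^2(Z,Z_0)=H^2(M,\bd M),\qquad H^3(Z,Z_0)=H^3(M,\bd M)\oplus H^1(B). \]
Let $u\in H^3(Z,W)$ be the Thom class of $\Gamma$. All fixed points have the same local model, so we can choose its sign so that over $b_0$ it is the coboundary of the Euler class of the free part of $N_K$. Let $e_0\in H^2(Z_0)$ be the Euler class of $B\x\bd N$.

We claim that $u$ maps to $\delta e_0$ in $H^3(Z,Z_0)$. The first components agree, as one sees over $b_0$. The second component of $\delta e_0$ is zero. That of $u$ assigns to a loop in $B$ the class in $H_1(M)=\Z$ swept out by the points, and this is zero by hypothesis.

It follows that $u$ dies in $H^3(Z)$, so $u=\delta e$ for some $e\in H^2(W)$. The class $e|_{Z_0}-e_0$ has zero coboundary and thus extends over $Z$. Subtracting an extension, we arrange that $e|_{Z_0}=e_0$. Take the circle bundle over $W$ with Euler class $e$. Over $b_0$ it is isomorphic to the free part of $N_K$, because $H^2(M)=0$. Identify its restriction to $Z_0$ with $B\x\bd N$, compatibly with this isomorphism.

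Since $M$ is parallelizable, a punctured tubular neighborhood of $\Gamma$ is $\Gamma\x(\R^3\setminus0)$. There our bundle is the tensor product of the Hopf bundle and a circle bundle $L$ over $\Gamma$; that is, it is $L\x_{S^1}(\C^2\setminus0)$. Filling in the zero section gives $\mathcal N$.

Two solutions differ by a class in $H^2(W,Z_0)$ which vanishes on the linking spheres of $\Gamma$. Such a class comes from $H^2(Z,Z_0)=H^2(M,\bd M)$, so it is detected over $b_0$, where it is zero. The free parts are therefore isomorphic rel boundary. Since $S^2$ is simply connected, an isomorphism can be deformed near $\Gamma$ into one induced by an isomorphism of the bundles $L$. It then extends over the fixed set.
\end{proof}

Gluing $B\x(X\setminus\mathrm{int}\,N)$ to $\mathcal N$ gives a bundle with fiber $X_K$. Points moving along nullhomologous loops form a balanced family, so this defines $X_K(\al,\be)$.

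If $a$ is a 1-chain in $M$ with boundary in $P_b$, its preimage is a 2-cycle in the fiber $N_b$ of $\mathcal N$. The class $S_a$ of this cycle is the image of $[a]\in H_1(M,P_b)$ under the Gysin map. That map is onto $H_2(N_b)$, since $H_2(M,P_b)=0$. We orient $\mu$ so that $S_\mu=T$. An arc joining two fixed points gives a sphere of square $-2$ (see \eqref{euler} below), and $T$ is orthogonal to all the $S_a$. These facts determine the intersection form:
\begin{equation}\label{form} S_a^2=-\sum n_x^2\qquad\text{if}\quad \bd a=\sum n_x\,x. \end{equation}

\begin{lem}\label{monodromy} The monodromy of these bundles preserves $T$, $\ka$ and the orientation of $H^2_+(X_K;\R)$.
\end{lem}
\begin{proof} A monodromy $g$ is supported in $N_K$, while $T$ and $\ka$ are represented outside it. For any $x$, the class $gx-x$ comes from $N_K$, so $(gx-x)^2\le0$ by \eqref{form}. Hence $x\cdot gx\ge x^2>0$ for nonzero $x\in H^2_+$. Thus $g$ followed by projection to $H^2_+$ has positive determinant.
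\end{proof}

We now come to the gauge theoretic input. Choose $k$ disjoint balls in $M$, each containing two fixed points. In the $i$th ball put them at $-v_i$ and $v_i$, where $v_i$ ranges over a small 2-sphere, and keep the other fixed points still. This gives the {\it rotation family} $\cY\to(S^2)^k$. Let $S$ be the sum of the spheres $S_i$ over the segments from $-v_i$ to $v_i$.

\begin{thm}[cf.\ Kronheimer \cite{Kr}, Lin \cite{Li}]\label{local} The rotation family with fiber $Y$ has $\sw_{\cY}=\pm\sw_Y$.
\end{thm}
\begin{proof} We need this in the chamber chosen above, so we derive it from the standard gluing theorem along necks of positive scalar curvature.

The circle manifold over $\R^3$ with fixed points $\pm v$ is the Eguchi-Hanson space $U$, the plane bundle of Euler number $-2$ over $S^2$ \cite{GH}. Rotations of $\R^3$ lift, and as $v$ varies these spaces form a bundle $\cU=SO(3)\x_{SO(2)}U$ over $S^2$ which is a product at infinity. By the uniqueness in Lemma~\ref{move}, $\cY$ is obtained from a product $Y_0\x(S^2)^k$ by attaching $k$ pullbacks of $\cU$ along copies of $\R P^3$. The Eguchi-Hanson metric is scalar flat, and $1/r$ is strictly superharmonic for its usual radial coordinate $r$. Multiplying the metric by $r^{-2}$ and changing it slightly near infinity gives an invariant metric of positive scalar curvature with a round cylindrical end.

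Fix $c=\ka+2jT$. Give $Y_0$ cylindrical ends and a generic compactly supported perturbation which is positive for $c$. The self-dual harmonic forms of the glued manifolds converge to those of $Y_0$ as the necks are stretched. So for long necks the resulting pairs are positive for both $c$ and $c+2S$. These two $\mathrm{spin}^c$ structures agree on $Y_0$, where the moduli space is a finite set $\mathcal M_0$ of regular irreducible points. On each copy of $U$ the only solution is reducible, and its Dirac operator has no kernel, by the Weitzenb\"ock formula. The gluing theorem (see \cite[\S4.5]{N}) identifies the moduli space for long necks with the zero set of a section of the sum of the cokernel bundles of these Dirac operators. This bundle lies over the product of $\mathcal M_0$ with the parameter space.

The class $c$ restricts to the spin structure on $U$, for which the cokernel vanishes too. Hence $\#\mathcal M_0=\sw_Y(c)$. For $c+2S$, let $\cS\subset\cU$ be the bundle of zero sections and let $x$ be its compactly supported dual class. The vertical spin structure is now twisted by the line bundle with Chern class $x$. By excision and the families index theorem, the index bundle has Chern character $\int_{U}(e^x-1)\hat A$. Its rank is $S_i^2/2=-1$, so the cokernels form a line bundle. Up to sign its degree is
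\begin{equation}\label{degree} \int_{\cU}\Bigl(\frac{x^3}{6}-\frac{x\,p_1}{24}\Bigr)=\int_{\cS}\Bigl(\frac{\nu^2}{6}-\frac{\nu^2+\xi^2}{24}\Bigr), \end{equation}
where $\nu$ and $\xi$ are the Euler classes of the normal bundle and of the vertical tangent bundle of $\cS$.

The fixed points give two disjoint sections $s_1,s_2$ of the sphere bundle $\cS\to S^2$. The vector field of the circle action shows that $\xi=s_1+s_2$, so $\xi^2=s_1^2+s_2^2=0$. The derivative of the orbit map sends the normal bundle of $\cS$ to the pullback of $v^\perp=TS^2$, and is an isomorphism away from $s_1$ and $s_2$. Near these sections the orbit map is $(z,w)\mapsto(|z|^2-|w|^2,2zw)$, whose normal derivative along $w=0$ is multiplication by $2z$. Writing $f$ for the fiber class of $\cS$, we get
\begin{equation}\label{euler} \nu=\pm2f-s_1-s_2. \end{equation}
So $\nu\cdot f=-2$ and $\nu^2=\mp8$, and \eqref{degree} equals $\mp1$. The Euler number of the obstruction bundle over $(S^2)^k$ is therefore $\pm1$, independently of $j$. Thus $\sw_{\cY}(c+2S)=\pm\sw_Y(c)$, with one sign for all $j$.
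\end{proof}

Finally we recall the definition of $\lam$ \cite{Bl}. Since $\DD_K$ annihilates $H_1(\tilde E)$, for each lifted loop $\al$ there is a map of a compact oriented surface $F$ into $\tilde E$ with $\bd F=\DD_K(\tau)\tilde\al$. Then
\begin{equation}\label{lk} \lam(\al,\be)=\frac1{\DD_K(t)}\sum_{i\in\Z}(F\cdot\tau^i\tilde\be)\,t^i. \end{equation}
Band summing $\al$ with a small meridian of $\be$ along a suitable arc changes $\lam(\al,\be)$ by any chosen $\pm t^i$. It changes neither the class of $\tilde\al$ nor the linking numbers of $\al$ with other loops.

\section{The proof of Theorem~\ref{linkingthm}}\label{proof1}

We set up the argument for all $k$, assuming $m\ge2k+1$. Let $C$ be the space of pairs $(P,Q)$ of disjoint $k$-point subsets of $\mathrm{int}\,E$. These points do not form a balanced family, and we correct this by using one more fixed point as a counterweight.

Choose $\theta\colon E\to\R/\Z$ of degree one on $\mu$ and constant on some ball $D$. Choose an embedded circle $\ell\colon\R/\Z\to M\setminus E$, homologous to $\mu$, and $m-2k-1$ stationary points in the collar off this circle. To $(P,Q)$ assign the $m$-point set which consists of $P$, $Q$, the stationary points, and
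\[ \ell\Bigl(-\sum_{x\in P\cup Q}\theta(x)\Bigr). \]
This family is balanced, so it gives a bundle over $C$ with fiber $X_K$.

Let $\tilde C$ be the space of triples $(P,Q,a)$ where $a\in H_1(E,P\cup Q)$ and $\bd a=Q-P$. It is an infinite cyclic cover of $C$. We let $t$ act by
\[ t\cdot(P,Q,a)=(P,Q,a-\mu), \]
which makes the oriented bordism group $\Omega_{2k}(\tilde C)$ into a $\La$-module. Over $\tilde C$ the classes $S_a$ form a locally constant family. They have square $-2k$ by \eqref{form}, and they are orthogonal to $T$ and $\ka$. By Lemma~\ref{monodromy}, a map from a closed oriented $2k$-manifold to $\tilde C$ therefore gives a bundle whose invariant is defined, with $S=S_a$. By cobordism invariance and Lemma~\ref{finite} we obtain a homomorphism
\[ \Phi\colon\Omega_{2k}(\tilde C)\longrightarrow R. \]

\begin{prop}\label{linear} The homomorphism $\Phi$ is $\La$-linear.
\end{prop}
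\begin{proof} The maps $z$ and $tz$ have the same projection to $C$, so they give the same bundle $\cY$. If $z$ marks it with the class $S$, then $tz$ marks it with $S-T$. Hence
\[ \Phi(tz)=\sum_j\sw_{\cY}(\ka+2S+2(j-1)T)\,t^j=t\,\Phi(z).\qedhere \]
\end{proof}

Two kinds of bordism classes concern us. Choose $k$ disjoint balls in $D$, put $p_i=-v_i$ and $q_i=v_i$ in the $i$th ball, and let $a$ be the sum of the segments. This defines $\sigma\colon(S^2)^k\to\tilde C$. The counterweight does not move, so the bundle is the rotation family. By Theorem~\ref{local},
\begin{equation}\label{sigma} \Phi(\sigma)=\pm\sw_{X_K}. \end{equation}

Lifted loops $\al_i,\be_i$ give a map
\[ z(\al,\be)\colon\al_1\x\be_1\x\cdots\x\al_k\x\be_k\longrightarrow\tilde C, \]
in which $a$ is the projection of any 1-chain in $\tilde E$ with boundary $\sum(\tilde q_i-\tilde p_i)$. Its class is well defined, because cycles in $\tilde E$ project to nullhomologous cycles. The function $\theta$ lifts to $\R$ along each loop, so the motion of the counterweight is nullhomotopic in $\ell$. Apply Lemma~\ref{move} to a nullhomotopy. Taking the base point of $C$ on this torus, with the fiber used to define $X_K(\al,\be)$, we find
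\begin{equation}\label{torus} \Phi(z(\al,\be))=\sw_{X_K(\al,\be)}. \end{equation}

Now let $k=1$. Choose $F$ as in \eqref{lk}, with its projection to $E$ transverse to $\be$. Letting $\tilde p$ range over $F$ and $\tilde q$ over $\tilde\be$ gives a map from the 3-manifold $F\x\be$ to $\tilde C$. It is defined except at the finitely many points where $p=q$, and we remove a small ball around each of these.

Replacing $\tilde p$ by $\tau^i\tilde p$ replaces $a$ by $a-i\mu$. The outer boundary $\bd F\x\be$ therefore represents $\DD_K(t)\,z(\al,\be)$. Consider a removed point at which $F$ meets $\tau^i\tilde\be$. On the surrounding sphere, $p$ and $q$ lie in a small ball of $E$. By transversality, the direction from $p$ to $q$ has degree $\pm1$, according to the sign of the intersection. The chain $a$ is the short segment minus $i\mu$. We can slide the small ball into $D$, so this sphere represents $\pm t^i\sigma$. If we orient $\sigma$ suitably, once and for all, then
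\[ \DD_K(t)\,z(\al,\be)=\sum_i(F\cdot\tau^i\tilde\be)\,t^i\,\sigma\qquad\text{in }\Omega_2(\tilde C). \]
Apply $\Phi$ and divide by $\DD_K(t)$ in the fraction field of $R$. By \eqref{lk}, \eqref{sigma} and \eqref{torus},
\[ \sw_{X_K(\al,\be)}=\pm\,\sw_{X_K}\cdot\lam(\al,\be). \]
Together with \eqref{FSformula}, this proves Theorem~\ref{linkingthm}.

\section{The proof of Theorem~\ref{detthm}}\label{proof2}

We trade pairs of loops for spheres, one pair at a time. Let $0\le r\le k$, and let $\al_1,\dots,\al_r,\be_1,\dots,\be_r$ be disjoint lifted loops. Define
\[ z_r(\al,\be)\colon\al_1\x\be_1\x\cdots\x\al_r\x\be_r\x(S^2)^{k-r}\longrightarrow\tilde C \]
by letting $2r$ points run along the loops, as in $z(\al,\be)$. The other $k-r$ pairs revolve in small balls disjoint from the loops, as in $\sigma$. The bordism class does not depend on the position of the balls, since the complement of the loops is connected. It is alternating in the $\be_j$. Indeed $Q$ is unordered and $a$ does not depend on how the points are paired, while exchanging two circle factors reverses the orientation.

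\begin{prop}\label{induct} $\Phi(z_r(\al,\be))=\det\bigl(\lam(\al_i,\be_j)\bigr)\cdot\Phi(\sigma)$.
\end{prop}
\begin{proof} We use induction on $r$, starting from $z_0=\sigma$. Choose $F$ with $\bd F=\DD_K(\tau)\tilde\al_1$. Arrange that its projection to $E$ misses the small balls and is transverse to the other $2r-1$ loops. Replace the factor $\al_1$ by $F$. The resulting $(2k+1)$-manifold maps to $\tilde C$, except where $p_1$ meets another point.

Each intersection of $F$ with a loop fixes one point of $F$ and one point of that loop, and leaves the remaining factors free. So the exceptional set is a disjoint union of closed submanifolds of codimension 3, with product neighborhoods. Remove these neighborhoods. The outer boundary represents $\DD_K(t)\,z_r(\al,\be)$, and the new boundary components are of two types.

The first type comes from an intersection of $F$ with $\tau^i\tilde\be_j$. Write $\al'$ for the list $\al$ without $\al_1$, and $\be^{(j)}$ for $\be$ without $\be_j$. If $j=1$, the argument of \S\ref{proof1} shows that the component represents $t^i z_{r-1}(\al',\be^{(1)})$, multiplied by the sign of the intersection. For general $j$, first move $\be_j$ to the front of the list. This gives $t^iz_{r-1}(\al',\be^{(j)})$, with an additional sign $(-1)^{j+1}$.

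The second type comes from an intersection of $F$ with a translate of $\tilde\al_j$, for $j>1$. On such a component $w$, the points $p_1$ and $p_j$ stay in a small ball which none of the other points enters. Slide this ball around a closed path homologous to $\mu$, avoiding the remaining loops and balls, and return it to its original position. Two points of $P$ have gone once around $\mu$, so $a$ has changed by $-2\mu$. Thus $w=t^2w$ in $\Omega_{2k}(\tilde C)$. Since $\Phi$ is linear and $R$ is a domain, $\Phi(w)=0$.

Adding the contributions and using \eqref{lk}, we obtain
\[ \DD_K(t)\,\Phi(z_r(\al,\be))=\DD_K(t)\sum_{j=1}^r(-1)^{j+1}\lam(\al_1,\be_j)\,\Phi(z_{r-1}(\al',\be^{(j)})). \]
By induction, the sum is $\Phi(\sigma)$ times the expansion of the determinant along its first row.
\end{proof}

Theorem~\ref{detthm} is the case $r=k$, combined with \eqref{sigma}, \eqref{torus} and \eqref{FSformula}.

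\begin{proof}[Proof of Corollary~\ref{idealcor}] There is a Hermitian $n\x n$ matrix $A$ over $\La$ which presents the Alexander module, and whose inverse gives the Blanchfield pairing (see \cite{BF}). We have $\det A=\pm\DD_K$, and by stabilizing we may assume $n\ge k$. Up to transposition, the matrix $(\lam(\al_i,\be_j))$ therefore has the form $L+UA^{-1}V$, where $L,U,V$ are matrices over $\La$ of sizes $k\x k$, $k\x n$ and $n\x k$. All such triples occur: loops represent every class of the module, and the band sums of \S\ref{backgd} adjust $L$ freely. Now
\[ \DD_K\cdot\det(L+UA^{-1}V)=\pm\det\begin{pmatrix}A&V\\-U&L\end{pmatrix}. \]
Expand along the last $k$ rows and columns. This expresses the right side in terms of minors of $A$ of size at least $n-k$, so it lies in $I_k(K)$. Taking $L=0$ and coordinate matrices for $U$ and $V$ gives each minor of size $n-k$, up to sign.
\end{proof}

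Formula \eqref{FSformula} entered only in the last step, and the argument explains why $\DD_K$ has to appear in it. For $k=n$ we can choose loops with $\det(\lam(\al_i,\be_j))=\pm1/\DD_K$. If $X$ is an elliptic surface large enough that $m\ge2k+1$ and $b^+>2k+1$, no chamber is needed, and every family invariant is a Laurent polynomial. Proposition~\ref{induct} and \eqref{sigma} then force $\DD_K$ to divide $\sw_{X_K}$.

\section{Examples with the same Alexander polynomial}\label{examples}

Take $X=K3$ and $k=1$. The granny knot $G=3_1\#3_1$ and the knot $8_{20}$ are both fibered, with Alexander polynomial $f^2$, where $f=t-1+t^{-1}$. So $K3_G$ and $K3_{8_{20}}$ are symplectic homotopy K3 surfaces with the same Seiberg-Witten invariant. The Alexander module of $G$ is $(\La/f)^2$, so the invariant of every bundle $K3_G(\al,\be)$ is divisible by $f$. The knot $8_{20}$ has unknotting number one. As in Corollary~\ref{realcor}, one of the bundles $K3_{8_{20}}(\al,\be)$ has invariant $1$.

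There are also infinite families. Kanenobu \cite{Ka} found infinitely many hyperbolic fibered knots of genus two with the same HOMFLY polynomial, and hence the same Alexander and Jones polynomials, but with pairwise distinct Alexander modules. They give symplectic homotopy K3 surfaces with a single Seiberg-Witten invariant. By Corollary~\ref{blcor}, the invariants of their bundles over the torus tell all of these knots apart.

The case $b^+=1$ needs no new argument. The invariant of a single manifold in our chamber is the one called $\sw^+$ in \cite[\S5]{FS}, where \eqref{FSformula} is proved for it. So Theorems~\ref{linkingthm} and \ref{detthm} hold in $R$ for $b^+=1$, and in particular for the manifolds $E(1)_K$.

We end with the step that separates these results from the conjecture of \cite{FS}. A diffeomorphism from $K3_{8_{20}}$ to $K3_G$ would preserve basic classes, and so would carry $T$ to $\pm T$. It would therefore produce a bundle over the torus with fiber $K3_G$ and invariant $\pm1$, for one of the two orientations of $T$. To distinguish the two manifolds it is enough to show that $f$ divides the invariant of {\it every} bundle over the torus with fiber $K3_G$. We have proved this only for the bundles obtained by moving fixed points.

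\begin{thebibliography}{FS2}

\bibitem[A]{A} S. Akbulut, {\it Variations on Fintushel-Stern knot surgery on 4-manifolds}, arXiv:math/0201156.

\bibitem[AP]{AP} A. Akhmedov and B. D. Park, {\it Homotopy four-spheres, projective planes, and circle surgery}, arXiv:2612.08655.

\bibitem[B]{B} D. Baraglia, {\it Non-trivial smooth families of K3 surfaces}, Math. Ann. {\bf 387} (2023).

\bibitem[Bl]{Bl} R. Blanchfield, {\it Intersection theory of manifolds with operators with applications to knot theory}, Ann. of Math. {\bf 65} (1957).

\bibitem[BF]{BF} M. Borodzik and S. Friedl, {\it The unknotting number and classical invariants, I}, Algebr. Geom. Topol. {\bf 15} (2015).

\bibitem[F]{F} R. Fintushel, {\it Circle actions on simply connected 4-manifolds}, Trans. Amer. Math. Soc. {\bf 230} (1977).

\bibitem[FS]{FS} R. Fintushel and R. Stern, {\it Knots, links, and 4-manifolds}, Invent. Math. {\bf 134} (1998).

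\bibitem[FS2]{FS2} R. Fintushel and R. Stern, {\it Nondiffeomorphic symplectic 4-manifolds with the same Seiberg-Witten invariants}, arXiv:math/9811019.

\bibitem[GH]{GH} G. Gibbons and S. Hawking, {\it Gravitational multi-instantons}, Phys. Lett. B {\bf 78} (1978).

\bibitem[Ka]{Ka} T. Kanenobu, {\it Infinitely many knots with the same polynomial invariant}, Proc. Amer. Math. Soc. {\bf 97} (1986).

\bibitem[Ko]{Ko} H. Kondo, {\it Knots of unknotting number 1 and their Alexander polynomials}, Osaka J. Math. {\bf 16} (1979).

\bibitem[Kr]{Kr} P. Kronheimer, {\it Some non-trivial families of symplectic structures}, preprint, 1997.

\bibitem[Le]{Le} C. Lescop, {\it On the cube of the equivariant linking pairing for knots and 3-manifolds of rank one}, arXiv:1008.5026.

\bibitem[LL]{LL} T.-J. Li and A.-K. Liu, {\it Family Seiberg-Witten invariants and wall crossing formulas}, Comm. Anal. Geom. {\bf 9} (2001).

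\bibitem[Li]{Li} J. Lin, {\it The family Seiberg-Witten invariant and nonsymplectic loops of diffeomorphisms}, arXiv:2208.12082.

\bibitem[MT]{MT} G. Meng and C. Taubes, {\it $\underline{SW}$ = Milnor torsion}, Math. Res. Lett. {\bf 3} (1996).

\bibitem[N]{N} L. Nicolaescu, {\it Notes on Seiberg-Witten Theory}, Grad. Stud. Math. {\bf 28}, Amer. Math. Soc., 2000.

\bibitem[R]{R} D. Ruberman, {\it An obstruction to smooth isotopy in dimension 4}, Math. Res. Lett. {\bf 5} (1998).

\bibitem[Sm]{Sm} G. Smirnov, {\it From flops to diffeomorphism groups}, Geom. Topol. {\bf 26} (2022).

\bibitem[Su]{Su} N. Sunukjian, {\it A note on knot surgery}, arXiv:1310.1842.

\bibitem[T]{T} H. Trotter, {\it On $S$-equivalence of Seifert matrices}, Invent. Math. {\bf 20} (1973).

\end{thebibliography}

\end{document}
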